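\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{corollaryalph}{Corollary}
\renewcommand{\thecorollaryalph}{\Alph{corollaryalph}}
\numberwithin{equation}{section}

\def\BB{{\mathbb B}} \def\EE{{\mathbb E}} \def\PP{{\mathbb P}}
\def\RR{{\mathbb R}} \def\TT{{\mathbb T}} \def\ZZ{{\mathbb Z}}
\def\cC{{\mathcal C}} \def\cD{{\mathcal D}} \def\cR{{\mathcal R}}
\def\cS{{\mathcal S}} \def\cV{{\mathcal V}}
\def\Leb{{\rm Leb}} \def\supp{{\rm supp}\,} \def\m{{\mathbf m}}

\begin{document}

\title[Zero noise limits and SRB measures]{Zero noise limits and SRB measures for diffeomorphisms with dominated splittings}
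\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism with a dominated splitting $E\oplus F$ on an attractor. We ask which ergodic components of a zero noise limit are Gibbs $cu$-states associated to $E$. For every absolutely continuous noise, we show that the smallest exponent along $E$ has non-positive integral over the remaining components. This inequality is sharp and strengthens a theorem of Z.~Mi. On a partially hyperbolic attractor with one-dimensional center, we prove that every zero noise limit of a nondegenerate random perturbation is itself an SRB measure, with no assumption on the center exponent. Examples show that this fails for two-dimensional center, and also for degenerate absolutely continuous noise.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{se1}

The purpose of this paper is to decide when a zero noise limit is an SRB measure, and not only when it has some SRB ergodic components.

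The measures of Sinai, Ruelle and Bowen are those with absolutely continuous conditional measures on unstable manifolds. Cowieson and Young \cite{CY} showed that they can be constructed beyond uniform hyperbolicity by adding a small noise and taking a limit of stationary measures. Such a limit need not be ergodic. The main difficulty is \emph{mixed behavior}: an exponent may be positive on some ergodic components and negative on others.

Let $f$ be a $C^{1+\alpha}$ diffeomorphism, $0<\alpha\le1$, of a compact Riemannian manifold $M$. Let $\Lambda=\bigcap_{j\ge0}f^j(U)$ be an \emph{attractor}, where $U$ is open and $f(\overline U)\subset U$. An invariant splitting $T_\Lambda M=E\oplus F$ is \emph{dominated}, written $E\oplus_\succ F$, if for some $q\geq1$ we have $\|Df^q|_{F(x)}\|\le\frac12\m(Df^q|_{E(x)})$ on $\Lambda$. Here $\m(A)=\|A^{-1}\|^{-1}$. For an invariant probability $\mu$ on $\Lambda$, we denote by $\mu_x$ the ergodic component of $x$ and by $\lambda_E(x)$ the smallest Lyapunov exponent along $E$. We put
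$$G_E=\{x:\ \mu_x\text{ is a Gibbs $cu$-state associated to }E\}.$$
A \emph{zero noise limit} is a limit of stationary measures of a regular random perturbation, that is, of random maps close to $f$ with absolutely continuous transition probabilities (Definition \ref{regular}).

For $C^2$ diffeomorphisms, Mi \cite[Theorems A and B]{Mi} proved the following. If $\mu$ is a limit of \emph{ergodic} stationary measures and
\begin{equation}\label{mi}
\int\log\m(Df|_E)\,{\rm d}\mu>0,
\end{equation}
then $\mu(G_E)>0$. Hence $\mu$ has some SRB components when its exponents along $F$ are non-positive. One would like to remove \eqref{mi} and to reach all the components:
\begin{itemize}
\item[(Q)] \emph{Is almost every ergodic component with positive exponents along $E$ a Gibbs $cu$-state associated to $E$?}
\end{itemize}
Our first result bounds the possible failure of (Q).

\begin{theoremalph}\label{A}
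Let $f$ be a $C^{1+\alpha}$ diffeomorphism and $\Lambda$ an attractor with $T_\Lambda M=E\oplus_\succ F$. Every zero noise limit $\mu$ supported on $\Lambda$ satisfies
\begin{equation}\label{ineq}
\int_{\Lambda\setminus G_E}\lambda_E\,{\rm d}\mu\le0 .
\end{equation}
In particular, suppose that the exponents along $F$ are non-positive $\mu$-a.e.
\begin{enumerate}
\item If $\int\lambda_E\,{\rm d}\mu>0$, then the SRB components of $\mu$ have total weight at least $\int\lambda_E\,{\rm d}\mu\big/\operatorname{ess\,sup}\lambda_E$.
\item If $\lambda_E\ge0$ a.e., then almost every component with $\lambda_E>0$ is SRB.
\end{enumerate}
\end{theoremalph}

Since $\int\lambda_E\,{\rm d}\mu\ge\int\log\m(Df|_E)\,{\rm d}\mu$, this contains both theorems of Mi.

Our main result answers (Q) for one-dimensional center. It applies to \emph{nondegenerate} perturbations (Definition \ref{nondeg}). These include every noise of size $\varepsilon$ whose transition densities are $O(\varepsilon^{-\dim M})$, and so the usual uniform noise. Throughout, $E^u$ denotes a nontrivial uniformly expanding bundle and $E^s$ a uniformly contracting one.

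\begin{theoremalph}\label{B}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism and $\Lambda$ an attractor with $T_\Lambda M=E^u\oplus_\succ E^c\oplus_\succ F$ and $\dim E^c=1$. Let $\mu$ be a zero noise limit of a nondegenerate perturbation, supported on $\Lambda$. If the exponents along $F$ are non-positive $\mu$-a.e., then $\mu$ is an SRB measure.
\end{theoremalph}

\begin{corollaryalph}\label{stab}
Suppose that $T_\Lambda M=E^u\oplus_\succ E^c\oplus_\succ E^s$ with $\dim E^c=1$. For any nondegenerate perturbation, every zero noise limit on $\Lambda$ is an SRB measure. If $\Lambda$ carries only one SRB measure, then it is stochastically stable: all stationary measures supported in $\overline U$ converge to it.
\end{corollaryalph}

Theorem \ref{multi} extends Theorem \ref{B} to several one-dimensional center bundles. In that setting it shows that every \emph{hyperbolic} zero noise limit of a nondegenerate perturbation is SRB. We do not settle whether all non-hyperbolic limits are SRB there.

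Inequality \eqref{ineq} can be written as $\int_{\Lambda\setminus G_E}\lambda_E^+\,{\rm d}\mu\le\int\lambda_E^-\,{\rm d}\mu$. The next result shows that the constant $1$ on the right is optimal. It also shows that Theorem \ref{B} needs both the one-dimensional center (see Remark \ref{product}) and a nondegeneracy condition.

\begin{theoremalph}\label{C}
The answer to {\rm(Q)} is negative in general.
\begin{enumerate}
\item For every $0<c<1$ there are a $C^\infty$ diffeomorphism of a sphere, an attractor with splitting $E\oplus_\succ E^s$, and an invariant measure $\mu$ on it with the following properties. For every regular perturbation, $\mu$ is a limit of ergodic stationary measures. It satisfies
$$\mu(\lambda_E>0)>c,\qquad \int\lambda_E^+\,{\rm d}\mu=c\int\lambda_E^-\,{\rm d}\mu .$$
No ergodic component of $\mu$ is an SRB measure or a Gibbs $cu$-state. For $c<1/2$ one can take $\dim E=2$.
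\item There are a $C^\infty$ diffeomorphism of $S^6$, an attractor $\Lambda$ with splitting $E^u\oplus_\succ E^c\oplus_\succ E^s$ and $\dim E^c=1$, and a regular perturbation converging to it in $C^2$, such that no zero noise limit on $\Lambda$ is an SRB measure.
\end{enumerate}
\end{theoremalph}

Let us compare these statements with earlier work. In the setting of Corollary \ref{stab}, Cowieson and Young \cite{CY} obtained SRB measures among the ergodic components of a zero noise limit. Their entropy argument applies to the whole limit when there is no mixed behavior. Cao, Mi and Yang \cite{CMY} proved existence for several one-dimensional center bundles, and obtained the Gibbs property of a limit when the relevant exponent is positive and bounded away from zero. Crovisier, Yang and Zhang \cite{CYZ} and Burguet \cite{Bur} found SRB components of empirical measures. Ben Ovadia and Burguet \cite{BB} construct SRB measures of $C^\infty$ diffeomorphisms without domination; their theorems do not concern zero noise limits. The stochastic stability results of \cite{AAV,Mi2} prescribe the signs of the center exponents. The recent criterion of \cite{LTTY} for a limit of SRB measures to be SRB requires the limit to have constant unstable dimension. Theorem \ref{B} needs no such hypothesis.

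The proof of Theorem \ref{A} uses the hyperbolic times of \cite{ABV} and measures dominated by families of disks, as in \cite{CDP}. The estimate on the remaining times is a variant of the neutral block argument of \cite{BCS,Bur}. The new point in Theorem \ref{B} is a comparison of two time scales. Nondegenerate noise of size $\varepsilon$ smooths the stationary measure at a scale polynomial in $\varepsilon$. As a result, \eqref{ineq} holds for any collection of orbit segments much longer than $|\log\varepsilon|$. On the other hand, a random orbit which follows a component with negative center exponent keeps following it for a time much longer than $|\log\varepsilon|$. So these components can be discarded before \eqref{ineq} is applied.

The paper is organized as follows. In \S\ref{se2} and \S\ref{se3} we collect what we need on Gibbs $cu$-states and random perturbations. In \S\ref{se4} we prove the localized form of \eqref{ineq}, and in \S\ref{se5} we show how to discard hyperbolic SRB components. Theorems \ref{A} and \ref{B} are proved in \S\ref{se6}, and Theorem \ref{C} in \S\ref{se7}.

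\section{SRB measures and Gibbs $cu$-states}\label{se2}

Let $T_\Lambda M=E\oplus_\succ F$ and let $\mu$ be an invariant probability on $\Lambda$. By Kingman's theorem, $\frac1q\log\m(Df^q|_E)$ converges to $\lambda_E$ almost everywhere and in $L^1(\mu)$. We write $\Leb_D$ for the volume on a submanifold $D$.

An \emph{unstable disk} is a compact $C^1$ disk $D\subset\Lambda$ with $T_yD=E(y)$ and $\|Df^{-j}|_{E(y)}\|\le Ce^{-cj}$ for all $y\in D$ and $j\geq0$, for some $C,c>0$. Almost every $x$ with $\lambda_E(x)>0$ has a Pesin unstable manifold $W^E(x)$ tangent to $E$. It is a countable union of unstable disks, and it contains every unstable disk through $x$. We refer to \cite{BP} for Pesin theory. A measurable partition is \emph{subordinate} to $W^E$ if the atom of almost every $x$ is a neighborhood of $x$ in $W^E(x)$. The same definition applies to the full unstable manifolds $W^u$.

\begin{Definition}
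The measure $\mu$ is a Gibbs $cu$-state associated to $E$ if $\lambda_E>0$ a.e. and its conditional measures on partitions subordinate to $W^E$ are absolutely continuous. It is an SRB measure if it has a positive exponent a.e. and its conditional measures on partitions subordinate to $W^u$ are absolutely continuous.
\end{Definition}

The map $x\mapsto\mu_x$ is constant on unstable manifolds, off a set of measure zero. Hence $\mu$ has either property if and only if almost all its ergodic components do (see \cite[\S6]{LY}). A Gibbs $cu$-state with non-positive exponents along $F$ is SRB, since then $W^E=W^u$.

We call a Borel set $Z$ \emph{$E$-null} if $\Leb_D(Z)=0$ for every unstable disk $D$.

\begin{Lemma}\label{null}
If a measure $\eta\le\mu$ vanishes on all $E$-null sets, then $\eta(\Lambda\setminus G_E)=0$.
\end{Lemma}

\begin{proof}
We first check that an invariant probability is a Gibbs $cu$-state if and only if it vanishes on $E$-null sets. One implication is clear. Suppose that the measure vanishes on $E$-null sets. The Lyapunov regular points with $\lambda_E\le0$ lie in no unstable disk, so $\lambda_E>0$ a.e. Take a subordinate partition and discard its exceptional atoms. The singular parts of the conditional measures are carried by a Borel set which has zero volume in each atom. Each leaf contains only countably many atoms, so this set is $E$-null. Thus the singular parts vanish.

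The class of $E$-null sets is closed under countable unions and under $f^{\pm1}$. So there is an invariant $E$-null set $Z$ whose $\mu$-measure is maximal among all $E$-null sets. The restriction of $\mu$ to $\Lambda\setminus Z$ vanishes on $E$-null sets, so $\Lambda\setminus Z\subset G_E$ mod $0$. For almost every $x\in Z$ we have $\mu_x(Z)=1$, so $x\notin G_E$. Hence $Z=\Lambda\setminus G_E$ mod $0$, and $\eta(Z)=0$.
\end{proof}

\section{Random perturbations}\label{se3}

\subsection{Regular and nondegenerate perturbations}

\begin{Definition}\label{regular}
A regular (random) perturbation of $f$ is a sequence of Borel probabilities $\nu_n$ on ${\rm Diff}^1(M)$ such that:
\begin{itemize}
\item[\bf(H1)] the maps $g\in\supp\nu_n$ tend to $f$ in $C^1$, uniformly as $n\to\infty$, and their $C^{1+\alpha}$ norms are uniformly bounded;
\item[\bf(H2)] for all $n$ and $x$, the law $p_n(x,\cdot)$ of $g(x)$ under $\nu_n$ is absolutely continuous.
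\end{itemize}
A probability $\mu_n$ is stationary if $\mu_n=\int p_n(x,\cdot)\,{\rm d}\mu_n(x)$. A zero noise limit is a weak$^*$ accumulation point of such a sequence $(\mu_n)$.
\end{Definition}

This class contains the perturbations of \cite{Mi}. Zero noise limits are $f$-invariant. The \emph{noise level} is
$$\varepsilon_n=\sup\{d(g(x),f(x)):\ x\in M,\ g\in\supp\nu_n\}.$$
An \emph{$r$-average} is a measure $\int\frac{\Leb|_{B(z,r)}}{\Leb(B(z,r))}\,{\rm d}\pi(z)$, where $\pi$ is a probability on $M$.

\begin{Definition}\label{nondeg}
A regular perturbation is nondegenerate if there are $A,b\ge1$ such that every $p_n(x,\cdot)$ is at most $A$ times some $\varepsilon_n^b$-average.
\end{Definition}

If the densities of the $p_n(x,\cdot)$ are $O(\varepsilon_n^{-\dim M})$, this holds with $b=1$ and $\pi=\delta_{f(x)}$. The standard example is $g=\phi^1_{t_1}\circ\dots\circ\phi^p_{t_p}\circ f$, where the generators of the flows $\phi^i$ span $TM$ and $(t_1,\dots,t_p)$ is uniform in $[-1/n,1/n]^p$.

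From now until the end of \S\ref{se6}, we fix stationary measures $\mu_n$ converging to a measure $\mu$ supported on $\Lambda$. Random orbits are given by $x_{t+1}=g_t(x_t)$, where $x_0$ has law $\mu_n$, each $g_t$ has law $\nu_n$, and all are independent. We write $\EE_n$ for the expectation and $g^t=g_{t-1}\circ\dots\circ g_0$.

We call $r_n\to0$ a \emph{scale} for $(\mu_n)$ if there are a constant $A$ and $r_n$-averages $\beta_n$ such that the mass of $(\mu_n-A\beta_n)^+$ tends to zero. A change of Riemannian metric only multiplies a scale by a constant.

\begin{Lemma}\label{scale}
A scale always exists. For a nondegenerate perturbation, $\varepsilon_n^b$ is a scale.
\end{Lemma}

\begin{proof}
By (H2), $\mu_n$ has a density in $L^1$. So the $r$-average defined by $\pi=\mu_n$ tends to $\mu_n$ in total variation as $r\to0$. This gives the first claim. The probabilities which are at most $A$ times an $\varepsilon_n^b$-average form a compact convex set. If it contains every $p_n(x,\cdot)$, then it contains $\mu_n$.
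\end{proof}

\subsection{Dominated splittings under random perturbations}

By \cite{Gou}, we may choose the metric so that $\|Df|_F\|<\m(Df|_E)$ on $\Lambda$, with $E$ and $F$ as close to orthogonal as we wish. A \emph{plane} is a point of the Grassmann bundle of $\dim E$-dimensional tangent subspaces. Angles between planes at nearby points are measured after parallel transport.

\begin{Lemma}\label{cone}
Let $c>0$ and $q\ge1$. Let $\varphi$ be a continuous function on $M$ equal to $\frac1q\log\m(Df^q|_E)$ on $\Lambda$. There are a compact neighborhood $\cC$ of $\{E(x):x\in\Lambda\}$ and constants $\tau,\delta_0\in(0,1)$, $C_1>0$ with the following properties, for all large $n$ and all $g,g_i\in\supp\nu_n\cup\{f\}$.
\begin{enumerate}
\item $Dg(\cC)\subset\cC$, and $\bigcap_{j\ge0}Df^j(\cC)=\{E(x):x\in\Lambda\}$.
\item If $V,V'\in\cC$ are based at $y,y'$ and $d(y,y')\le\delta_0$, then
\begin{equation}\label{angle}
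\angle(Dg\,V,Dg\,V')\le\tau\angle(V,V')+C_1d(y,y')^\alpha .
\end{equation}
\item If $V\in\cC$ is based at $y$, and $d(g^i(y),z_i)\le\delta_0$ for $0\le i<j$, then
\begin{equation}\label{expand}
\log\m(Dg^j|_V)\ge\sum_{i<j}(\varphi(z_i)-c)-C_1 .
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
The action of $Df$ on the fibers of the Grassmann bundle has derivative of norm less than one at each $E(x)$. So $\{E(x):x\in\Lambda\}$ is an attractor for this action, and it has arbitrarily small trapping neighborhoods $\cC$. This gives (1). It also gives (2) when $y=y'$, and the general case follows from the H\"older bound in (H1).

For $\cC,\delta_0$ small and $n$ large, continuity gives $\log\m(Dg^q|_V)\ge q(\varphi(z_0)-c)$. Cut $[0,j)$ into blocks of length $q$ and two end pieces shorter than $q$, in each of the $q$ possible ways. Averaging the resulting inequalities gives (3).
\end{proof}

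\section{Absolutely continuous parts of zero noise limits}\label{se4}

Let $\cD(K)$ be the set of embeddings $\sigma$ of the closed unit ball of $\RR^{\dim E}$ in $M$ which have $C^{1+\alpha}$ norm at most $K$ and satisfy $d(\sigma u,\sigma v)\ge|u-v|/K$. We denote an embedding by its image $D$. The set $\cD(K)$ is compact in the $C^1$ topology, and $D\mapsto\Leb_D$ is continuous on it.

\begin{Definition}
A convergent sequence of measures $\eta_n$ is admissible (for $E$) if $\eta_n\le\int\Leb_D\,{\rm d}\pi_n(D)$, where the $\pi_n$ are finite measures on a fixed $\cD(K)$ which converge to a finite measure $\pi$ carried by unstable disks.
\end{Definition}

The limit $\eta$ of such a sequence is at most $\int\Leb_D\,{\rm d}\pi$, so it vanishes on $E$-null sets. If $\eta\le\mu$, then $\eta$ is carried by $G_E$, by Lemma \ref{null}. This section is devoted to the following result.

\begin{Theorem}\label{local}
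Let $(r_n)$ be a scale for $(\mu_n)$, and let $N_n$ be integers with $N_n/|\log r_n|\to\infty$. Let $w_n\in[0,1]$ be measurable functions of the random orbit such that
$$\xi_n:=\EE_n\Big[w_n\frac1{N_n}\sum_{t<N_n}\delta_{x_t}\Big]\longrightarrow\xi .$$
For every $\delta>0$ there is, along a subsequence, an admissible sequence $\eta_n\le\xi_n$ whose limit $\eta$ satisfies $\int\lambda_E\,{\rm d}(\xi-\eta)\le\delta$. Consequently
\begin{equation}\label{localineq}
\int_{\Lambda\setminus G_E}\lambda_E\,{\rm d}\xi\le0 .
\end{equation}
\end{Theorem}

Note that $\xi_n\le\mu_n$ by stationarity.

\smallskip
\noindent\textbf{Settings of this section.} Put $c=\delta/4$. Choose $q$ so that the function $\varphi$ of Lemma \ref{cone} satisfies $\|\varphi-\lambda_E\|_{L^1(\mu)}\le c$. Choose $L$ with $\|2c-\varphi\|_\infty^2/(2L)\le c$. Along a random orbit, define
$$W_0=|\log r_n|,\qquad W_{t+1}=\max\{0,\ W_t+2c-\varphi(x_t)\}.$$
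Roughly, a disk of radius $r_n$ at time $0$ has radius at least $e^{-W_t}$ around $x_t$ at time $t$. The times when $W_t$ is bounded will produce $\eta_n$, and the other times carry almost no expansion on average.

\subsection{Disks at times with bounded $W_t$}

A \emph{flat disk} $\Delta$ is the image under some $\exp_z$ of an affine disk of dimension $\dim E$ and radius $r_n$, centered within $r_n$ of the origin. We require that the image $\widehat\Delta$ of the concentric disk of radius $3r_n$ has all its tangent planes in $\cC$.

Consider the disks $D\in\cD(K)$ for which there are $t\ge\sqrt{N_n}$ and $h_1,\dots,h_t\in\supp\nu_n$ with this property: for $0\le j\le t$, the derivative of $h_j^{-1}\circ\dots\circ h_1^{-1}$ maps the tangent planes of $D$ into $\cC$ and has norm at most $Ke^{-cj}$ on them. Let $\cD_n$ be the closure of this set. By (H1) and Lemma \ref{cone}(1), every accumulation point of disks $D_n\in\cD_n$ is an unstable disk.

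Let $\cR_n$ be the set of measures which are at most $\int\Leb_D\,{\rm d}\pi$ for some measure $\pi$ on $\cD_n$ of mass at most $K$. This set is convex and weak$^*$ compact.

\begin{Lemma}\label{disks}
There is $K$ such that the following holds for all large $n$. Let $\Delta$ be a flat disk, $g_0,g_1,\ldots\in\supp\nu_n$ and $t\ge\sqrt{N_n}$. Put $H=\{x_0\in\Delta:W_t\le2L\}$. Then $g^t_*(\Leb_\Delta|_H)/\Leb_\Delta(\Delta)$ belongs to $\cR_n$.
\end{Lemma}

\begin{proof}
Constants do not depend on $n$, $t$, $\Delta$ or the maps. Put $\Gamma=g^t(\widehat\Delta)$, $C_2=e^{2L+C_1}$ and $\delta_1=\delta_0/(2C_2)$. Let $x_0\in H$. The definition of $W$ gives
$$\sum_{s\le i<t}(\varphi(x_i)-2c)\ge W_s-W_t\geq W_s-2L\qquad(0\le s\le t).$$
Consider a point of $\Gamma$ whose preimage at each time $s$ is within $\delta_0$ of $x_s$. By \eqref{expand}, pulling back from time $t$ to time $s$ multiplies the length of vectors tangent to $\Gamma$ at this point by at most
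\begin{equation}\label{back}
C_2e^{-W_s-c(t-s)} .
\end{equation}
Take a path in $\Gamma$ from $x_t$ of length at most $\delta_1$. As long as its preimages stay within $\delta_0$ of the points $x_s$, they have length at most $\delta_0e^{-W_s}/2$. By continuity this holds for the whole path. The preimage at time $0$ is shorter than $r_n$, so it does not reach $\partial\widehat\Delta$. Thus the intrinsic ball $B\subset\Gamma$ of radius $\delta_1$ about $x_t$ misses $\partial\Gamma$, and \eqref{back} holds on all of $B$.

Take two points joined in $B$ by a path of length $l\le2\delta_1$. At time $s$, their preimages are at distance $d_s\le C_2e^{-c(t-s)}l$. Let $\theta_s$ be the angle between the tangent planes of $g^s(\widehat\Delta)$ at these preimages. We have $\theta_0\le Cd_0$, so \eqref{angle} gives $\theta_s\le C(e^{-c(t-s)}l)^\alpha$. Hence $\sum_s(\theta_s+d_s^\alpha)$ is bounded, and the Jacobian of $(g^t)^{-1}$ has bounded distortion on $B$. The case $s=t$ shows that the tangent planes of $B$ are uniformly H\"older. So, for suitable constants $K$ and $\delta_2>0$, the ball $B$ contains a disk of $\cD_n$ which contains the intrinsic $\delta_2$-ball about $x_t$.

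Choose a maximal $\delta_2$-separated subset of $g^t(H)$ for the intrinsic distance of $\Gamma$. The corresponding disks $D_i$ cover $g^t(H)$. The corresponding $\delta_2/2$-balls $B_i$ are disjoint, and their volume is bounded below. By bounded distortion,
$$g^t_*(\Leb_\Delta|_H)\le C\sum_i\Leb_{\widehat\Delta}\big((g^t)^{-1}B_i\big)\,\Leb_{D_i}.$$
The coefficients add up to at most $C\Leb_{\widehat\Delta}(\widehat\Delta)\le C'\Leb_\Delta(\Delta)$. It remains to increase $K$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}

Fix a small neighborhood $U'$ of $\Lambda$; then $\mu_n(U')\to1$. Let $\mu_n'$ be the restriction of $\min\{\mu_n,A\beta_n\}$ to $U'$, so that the mass of $\mu_n-\mu_n'$ tends to zero. If $U'$ is small enough and $n$ is large, every $r_n$-ball meeting $U'$ is covered by parallel flat disks. By Fubini's theorem, $\mu_n'$ is at most a constant $A'$ times an average of normalized volumes on flat disks.

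Let $\chi:\RR\to[0,1]$ be $0$ on $(-\infty,L]$, $1$ on $[2L,\infty)$, and affine in between. Write $\EE_n'$ for the integral over random orbits with initial measure $\mu_n'$, and put
$$\eta_n=\EE_n'\Big[w_n\frac1{N_n}\sum_{\sqrt{N_n}\le t<N_n}(1-\chi(W_t))\,\delta_{x_t}\Big]\le\xi_n .$$
We have $w_n(1-\chi(W_t))\le\mathbf 1_{\{W_t\le2L\}}$. Since $\cR_n$ is compact and convex, Lemma \ref{disks} gives $\eta_n\in A'\cR_n$. So a subsequence of $(\eta_n)$ is admissible. Let $\eta$ be its limit.

Put $\Psi(s)=\int_0^s\chi$. This function vanishes for $s\le L$, and its derivative is $1/L$-Lipschitz. By the choice of $L$,
$$\Psi(W_{t+1})=\Psi(W_t+2c-\varphi(x_t))\le\Psi(W_t)+\chi(W_t)(2c-\varphi(x_t))+c .$$
Summing, and using $\Psi\geq 0$ and $\Psi(W_0)\le W_0$, we get on every orbit
$$\frac1{N_n}\sum_{t<N_n}\chi(W_t)\varphi(x_t)\le3c+\frac{|\log r_n|}{N_n}.$$
The measure $\xi_n-\eta_n$ differs from $\EE_n[w_nN_n^{-1}\sum_{t<N_n}\chi(W_t)\delta_{x_t}]$ by $o(1)$ in total variation. Hence $\int\varphi\,{\rm d}(\xi-\eta)\le3c$. As $0\le\xi-\eta\le\mu$, we obtain $\int\lambda_E\,{\rm d}(\xi-\eta)\le4c=\delta$.

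Finally, $\eta$ is carried by $G_E$, where $\lambda_E>0$. Therefore
$$\int_{\Lambda\setminus G_E}\lambda_E\,{\rm d}\xi\le\int\lambda_E\,{\rm d}(\xi-\eta)\le\delta .$$
Since $\delta$ is arbitrary, \eqref{localineq} follows. \qed

\section{Hyperbolic SRB measures as ergodic components}\label{se5}

Let $e_T(x)=\frac1T\sum_{t<T}\delta_{f^tx}$ be the empirical measure of the \emph{unperturbed} orbit. For an ergodic measure $\rho$, let $B(\rho)=\{x:e_T(x)\to\rho\}$ be its basin, and let $a(\rho)=\mu(B(\rho))$ be its weight in $\mu$. Then $\mu|_{B(\rho)}=a(\rho)\rho$.

\begin{Definition}
An ergodic measure $\rho$ is captured by $(\mu_n)$ if, for every sequence $T_n\to\infty$ and every open neighborhood $\cV$ of $\rho$,
$$\liminf_{n\to\infty}\mu_n\{x:e_{T_n}(x)\in\cV\}\ge a(\rho).$$
\end{Definition}

This property passes to subsequences. We verify it with the following lemma.

\begin{Lemma}\label{holonomy}
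Let $\rho$ be an ergodic measure on $\Lambda$ with positive exponents along $E$ and negative exponents along $F\ne0$. Let $\eta_n\le\mu_n$ be admissible, with limit $\eta$. For $T_n$ and $\cV$ as above, the sets $Y_n=\{x:e_{T_n}(x)\in\cV\}$ satisfy $\liminf\mu_n(Y_n)\ge\eta(B(\rho))$.
\end{Lemma}

\begin{proof}
Let $\zeta$ be any accumulation point of $\eta_n|_{M\setminus Y_n}$. Along the corresponding subsequence, $\eta_n(Y_n)\to(\eta-\zeta)(M)\geq(\eta-\zeta)(B(\rho))$. So it suffices to prove $\zeta(B(\rho))=0$. Since $\zeta|_{B(\rho)}\le\rho$, by Egorov's theorem it suffices to prove $\zeta(P)=0$ for every compact subset $P$ of a Pesin block of $\rho$ on which $e_T\to\rho$ uniformly.

The points $x\in P$ have local stable manifolds tangent to $F(x)$. They have uniform size, depend continuously on $x$, and are contracted at a uniform exponential rate. We use the absolute continuity theorem \cite[\S8.6]{BP}: the holonomy $h$ along these manifolds between two transversals $D$ and $D'$ is absolutely continuous, with Jacobian
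$$J(x)=\prod_{i\ge0}\frac{|\det Df|_{Df^i(T_xD)}|}{|\det Df|_{Df^i(T_{h(x)}D')}|}.$$

Suppose that $D_n\to D$ in $\cD(K)$, where $D$ is an unstable disk. Let $P'$ be a compact subset of $P\cap(D\setminus\partial D)$. For large $n$, the holonomy $h_n:P'\to D_n$ is defined and injective, and it tends uniformly to the identity. The angle between $T_xD$ and $T_{h_n(x)}D_n$ also tends uniformly to zero. By \eqref{angle} and the exponential contraction, the Jacobian of $h_n$ tends uniformly to $1$. Moreover, $h_n(P')\subset Y_n$ for large $n$. Letting $P'$ increase, we obtain for every continuous $\psi\ge0$
$$\limsup_{n\to\infty}\int_{D_n\setminus Y_n}\psi\,{\rm d}\Leb_{D_n}\le\int_{D\setminus P}\psi\,{\rm d}\Leb_D .$$

Let $\pi_n\to\pi$ be the measures given by admissibility; we may assume $\pi\neq0$. By Skorokhod's theorem, after normalization they are the laws of random disks with $D_n\to D$ almost surely. Fatou's lemma now gives $\zeta\le\int\Leb_D|_{D\setminus P}\,{\rm d}\pi(D)$. Hence $\zeta(P)=0$.
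\end{proof}

The next result discards captured measures on a time scale long enough for Theorem \ref{local}.

\begin{Proposition}\label{remove}
Let $\cS$ be a countable set of captured ergodic measures. Along a subsequence, there are integers $N_n$ with $N_n/|\log\varepsilon_n|\to\infty$ and functions $w_n\in[0,1]$ of the random orbit such that
$$\EE_n\Big[w_n\frac1{N_n}\sum_{t<N_n}\delta_{x_t}\Big]\longrightarrow\xi:=\mu-\sum_{\rho\in\cS}a(\rho)\rho .$$
\end{Proposition}

\begin{proof}
Let $C\ge2$ be a Lipschitz constant for $f$, and put $T_n=\lfloor|\log\varepsilon_n|/(4\log C)\rfloor$. Every random orbit satisfies
\begin{equation}\label{shadow}
d(x_t,f^tx_0)\le C^t\varepsilon_n\le\sqrt{\varepsilon_n}\qquad(0\le t\le2T_n).
\end{equation}
The random probabilities
$$X_j^n=\frac1{T_n}\sum_{jT_n\le t<(j+1)T_n}\delta_{x_t},\qquad j\ge0,$$
form a stationary process with values in a compact metric space. Along a subsequence, it converges in law to a stationary process $(X_j)$. Each $X_j$ is almost surely $f$-invariant, and $\EE X_j=\mu$.

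Let $\rho\in\cS$. By \eqref{shadow}, the distance between $\frac12(X_0^n+X_1^n)$ and $e_{2T_n}(x_0)$ tends uniformly to zero. Since $\rho$ is captured, $\frac12(X_0+X_1)$ lies in each closed neighborhood of $\rho$ with probability at least $a(\rho)$. So it equals $\rho$ with probability at least $a(\rho)$. An ergodic measure is extremal among invariant measures, and therefore
$$\PP(X_0=X_1=\rho)\ \ge\ a(\rho)\ =\ \EE\big[X_0(B(\rho))\big]\ \ge\ \PP(X_0=\rho).$$
Equality must hold throughout. By stationarity, the events $\{X_j=\rho\}$, $j\ge0$, all coincide almost surely, and they have probability $a(\rho)$. Consequently, for every $j$,
$$\EE\big[\mathbf 1_{\{X_0\notin\cS\}}X_j\big]=\EE\big[\mathbf 1_{\{X_j\notin\cS\}}X_j\big]=\xi .$$

For $i\ge1$, choose a continuous function $u_i$ with values in $[0,1]$ such that $\EE|u_i(X_0)-\mathbf 1_{\{X_0\notin\cS\}}|\le1/i$. As $n\to\infty$, the measure $\EE_n[u_i(X_0^n)\frac1i\sum_{j<i}X_j^n]$ converges to a measure within $1/i$ of $\xi$ in total variation. Choose $n_i$ increasing fast enough, and put $N_{n_i}=iT_{n_i}$ and $w_{n_i}=u_i(X_0^{n_i})$.
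\end{proof}

\section{Proof of the main results}\label{se6}

\subsection{Proof of Theorem \ref{A}}
Take a scale from Lemma \ref{scale}. Apply Theorem \ref{local} with $w_n=1$ and $N_n$ large. Then $\xi_n=\mu_n$, so \eqref{localineq} is \eqref{ineq}. It follows that
$$\int\lambda_E\,{\rm d}\mu\le\int_{G_E}\lambda_E\,{\rm d}\mu\le\mu(G_E)\operatorname{ess\,sup}\lambda_E ,$$
which gives (1). If $\lambda_E\ge0$ a.e., then \eqref{ineq} forces $\lambda_E=0$ a.e. outside $G_E$, which gives (2). \qed

\subsection{Proof of Theorem \ref{B} and Corollary \ref{stab}}
We prove a more general statement. Suppose that
\begin{equation}\label{split}
T_\Lambda M=E^u\oplus_\succ E_1\oplus_\succ\dots\oplus_\succ E_k\oplus_\succ F,\qquad\dim E_j=1 .
\end{equation}
For $0\le j\le k$, put $E^j=E^u\oplus E_1\oplus\dots\oplus E_j$ and $\lambda_j=\lambda_{E^j}$. Then $\lambda_0>0$ and $\lambda_0>\lambda_1>\dots>\lambda_k$. For $j\ge1$, $\lambda_j$ is the exponent along $E_j$.

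\begin{Theorem}\label{multi}
Assume \eqref{split}, and let $\mu$ be a zero noise limit of a nondegenerate perturbation, supported on $\Lambda$. Suppose that $\lambda_j\ne0$ a.e. for $1\le j<k$. Then, for each $0\le j\le k$, almost every component with $\lambda_j>0$ is a Gibbs $cu$-state associated to $E^j$. If the exponents along $F$ are non-positive a.e., then $\mu$ is an SRB measure.
\end{Theorem}

\begin{proof}
We prove two statements by induction on $j$.
\begin{itemize}
\item[$(a_j)$] Almost every point with $\lambda_j>0$ lies in $G_{E^j}$.
\item[$(b_j)$] If $j<k$, every ergodic $\rho$ on $\Lambda$ with $\lambda_j(\rho)>0>\lambda_{j+1}(\rho)$ is captured.
\end{itemize}
Assume them for all indices less than $j$. At almost every $x$ with $\lambda_j(x)<0$, the hypothesis gives some $i<j$ with $\lambda_i(x)>0>\lambda_{i+1}(x)$. By $(a_i)$ and $(b_i)$, the component $\mu_x$ is a captured hyperbolic SRB measure. Ergodic hyperbolic SRB measures have basins of positive volume \cite{PS}, so these components form a countable set $\cS$. (For $j=0$ it is empty.)

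Proposition \ref{remove} applies to $\cS$, with $\xi=\mu|_{\{\lambda_j\ge0\}}$. Since $\varepsilon_n^b$ is a scale, the resulting $N_n$ and $w_n$ satisfy the hypotheses of Theorem \ref{local} for the bundle $E^j$. We have $\lambda_j\ge0$ $\xi$-a.e., so \eqref{localineq} gives $(a_j)$.

Suppose that $(b_j)$ fails for some $\rho$. Then there are $T_n$, $\cV$ and $\gamma>0$ with $\mu_n(Y_n)\le a(\rho)-\gamma$ along a subsequence. Apply Proposition \ref{remove} and Theorem \ref{local} along this subsequence, with $\delta=\gamma\lambda_j(\rho)/2$. We obtain an admissible sequence with limit $\eta\le\xi$ such that
$$\lambda_j(\rho)\big(a(\rho)-\eta(B(\rho))\big)\le\int\lambda_j\,{\rm d}(\xi-\eta)\le\delta .$$
Thus $\eta(B(\rho))\ge a(\rho)-\gamma/2$, which contradicts Lemma \ref{holonomy}. This completes the induction.

For the last assertion, consider a typical component and the largest $j$ for which its exponent $\lambda_j$ is positive. Its unstable bundle is $E^j$, so it is SRB by $(a_j)$.
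\end{proof}

For $k=1$ the hypothesis on the $\lambda_j$ is empty, and we obtain Theorem \ref{B}. Corollary \ref{stab} follows, because an invariant measure supported in $\overline U$ is supported on $\Lambda$. \qed

\subsection{Other results}
The following consequence of Theorem \ref{A} holds for every regular perturbation. It sharpens the existence theorem of \cite{CMY}.

\begin{corollaryalph}
Assume \eqref{split} with $F=E^s$. For every zero noise limit on $\Lambda$, almost all the ergodic components of least unstable dimension are SRB measures.
\end{corollaryalph}

\begin{proof}
Take the largest $j$ such that $\lambda_j>0$ a.e. By \eqref{ineq}, almost every component is a Gibbs $cu$-state associated to $E^j$. The components of least unstable dimension are those whose unstable bundle is $E^j$.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{se7}

Both examples are first built as local diffeomorphisms. They are made invertible by the following solenoid construction, proved in Appendix \ref{app}.

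\begin{Lemma}\label{lift}
Let $V\subset\RR^d$ be compact. Let $g$ be a $C^\infty$ local diffeomorphism defined near $V$, with $g(V)\subset{\rm int}\,V$. Let $\BB$ be a closed ball whose interior contains $V$. For small $\theta>0$, the map
$$f(v,w)=\big(g(v),\ v-\theta Dg(v)^{-1}w\big)$$
sends $V\times\BB$ into its interior and extends to a $C^\infty$ diffeomorphism of $S^{2d}$. Its attractor in $V\times\BB$ is the inverse limit of $g$. It has a splitting $E\oplus_\succ F$, where $F=0\times\RR^d$ is uniformly contracting and the first projection conjugates $Df|_E$ to $Dg$.
\end{Lemma}

\subsection{Proof of Theorem \ref{C}(1)}
We construct infinitely many sinks near a cycle with a tangency, in the spirit of \cite{New}. Choose $d\ge2$ with $cd<d-1$. Then choose $\sigma>1$ with $\sigma e^{cd-(d-1)}<1$, and an integer $R$ with $R/(R+1)>c$. Let $A={\rm diag}(\sigma,e^{-1},\dots,e^{-1})$. Define $Q$ on the standard basis by $Qe_i=e_{i+1}$ for $i<d$ and $Qe_d=(-1)^{d-1}e_1$. For large $n$, put
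$$v^n=\Big(1+\frac1n\Big)\sum_{i=1}^de^{-(1-c)(i-1)n}e_i,\qquad
\phi_n=\sigma^{-n}(1+e^{-cn}v^n_1)+(-1)^dv^n_d .$$
The numbers $\phi_n$ decay exponentially. So there is a $C^\infty$ function $\phi$ on $\RR$ which equals $\phi_n$ near $1+1/n$ for each large $n$.

Take two distant points $p,q\in\RR^d$. Define $g$ on four disjoint closed disks by
\begin{align*}
g(p+v)&=p+Av&&\text{if }\sigma v_1^2+\tfrac14(v_2^2+\dots+v_d^2)\le1,\\
g(p+v)&=q+v-e_1&&\text{if $v$ is close to $e_1$},\\
g(q+v)&=q+e^{c/R}v&&\text{if }|v|\le e^{-c/(2R)},\\
g(q+v)&=p+Qv+\phi(v_1)e_1&&\text{if $v$ is close to $e_1$}.
\end{align*}
Each piece is an orientation preserving embedding.

To extend $g$, take an orientation preserving local diffeomorphism $T$ of $\RR^d$ with bounded image, which has four inverse branches with disjoint images over a ball containing the images of the four pieces. Such a map is obtained from $\exp\times{\rm id}$ on $\mathbb C\times\RR^{d-2}$, followed by a translation and a radial compression. Composing the four pieces with these branches gives embeddings with disjoint images. By the disk theorem \cite{Pal}, they extend to a diffeomorphism $\Theta$ of $\RR^d$. Then $g=T\circ\Theta$ maps a large closed ball $V$ into its interior. Let $f$ be given by Lemma \ref{lift}.

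Let $n$ be large. The point $q+v^n$ goes through the fourth piece once, the first $n$ times, the second once and the third $Rn$ times. Indeed, after $j$ uses of the first piece, its first two coordinates relative to $p$ are $\sigma^{j-n}(1+e^{-cn}v^n_1)$ and $e^{-j}v^n_1$, and the others are exponentially small. The second piece then sends it to $q+e^{-cn}v^n$. So it is periodic.

The derivative of the return map is $e^{cn}A^nQ$, which permutes the coordinate axes cyclically. Its $d$-th power is $\pm(\sigma e^{cd-(d-1)})^n\,{\rm Id}$. Hence the orbit is a sink of $g$, and it lifts to a sink of $f$. The measures on these sinks converge to
$$\mu=\frac1{R+1}\delta_{\hat p}+\frac R{R+1}\delta_{\hat q},$$
where $\hat p,\hat q$ are the fixed points of $f$ over $p,q$. We have $\lambda_E(\hat p)=-1$ and $\lambda_E(\hat q)=c/R$, which gives the two stated relations. A Dirac mass is neither an SRB measure nor a Gibbs $cu$-state.

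Now take any regular perturbation. For small noise, a small trapping neighborhood of a given sink carries an ergodic stationary measure. These measures tend to the measure on the sink as the noise tends to zero. A diagonal argument shows that $\mu$ is a limit of ergodic stationary measures. \qed

\begin{Remark}\label{product}
Take $d=2$ and multiply $f$ by a sufficiently hyperbolic automorphism of $\TT^2$. This gives an attractor with splitting $E^u\oplus_\succ E^c\oplus_\succ E^s$ and $\dim E^c=2$. By the same argument, every regular perturbation has a zero noise limit carried by $\{\hat p,\hat q\}\times\TT^2$. Such a measure has no SRB component.
\end{Remark}

\subsection{Proof of Theorem \ref{C}(2)}
In this example the center coordinate $y$ lies in a circle. Near $y=0$ it is multiplied by powers of $2$, following a random walk with negative drift. Rare kicks write a sparse sequence of binary digits into $y$. Eventually the orbit escapes to $y=10$, where the digits are erased one by one. Erasing takes a time comparable to writing, so the limit measure cannot be carried by $\{y=0\}$. But all SRB measures are carried by that set.

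On a circle, $|\cdot|$ denotes the distance to $0$.

\smallskip
\noindent\textbf{Step 1. The fiber maps.}
Let $Y=\RR/100\ZZ$. Let $\Phi^t$ be the flow of a smooth vector field on $Y$ which equals $(\log2)\,y\,\partial_y$ on $[-4,4]$ and vanishes outside $[-5,5]$. Choose a smooth covering map $G:Y\to Y$ with $G'>0$ such that:
\begin{itemize}
\item $G(y)=y$ for $|y|\le0.6$, and $|G(y)|\le0.7$ for $|y|\le0.65$;
\item $G(10+r)=10+2r$ for $|r|\le0.6$;
\item $G(1+r)=G(11+r)=10+2r$ for $|r|\le0.2$;
\item $(\Phi^t\circ G)'(y)>1$ for $|y|\ge0.65$ and $|t|\le2$.
\end{itemize}
It suffices to let $G$ wind many times around $Y$ on the remaining arcs. By continuity, the last property holds for $|y|\ge a$, for some $a\in(0.6,0.65)$. Fix $C_0\geq20$ such that $C_0^{-1}<(\Phi^t\circ G)'<C_0$ for $|t|\le2$.

\smallskip
\noindent\textbf{Step 2. The diffeomorphism.}
Let $\ell=2k+3>C_0$ be a large integer and $\TT=\RR/\ZZ$. Let $s:\TT\to\{-1,0,1\}$ be constant on each interval $[i/\ell,(i+1)/\ell)$, as follows. It equals $1$ on $k$ consecutive intervals contained in $[1/4,3/4]$, it equals $0$ on the two adjacent intervals, and it equals $-1$ on the other $k+1$. In particular $s=-1$ for $|x|\le1/5$. Let $c_i\in\{-1,0,1\}$ be the jump of $s$ at $i/\ell$; then $c_0=0$.

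To realize multiplication by $2^{s(x)}$ smoothly, we record these jumps in a contracting coordinate $z$. Let
$$X=\big\{(x,z)\in\TT\times[-3,3]:\ |x|\ge1/5\ \text{ or }\ {\rm dist}(z,\{-1,0,1\})\le1/4\big\}.$$
For $(x,z)\in X$ with $|x|<1/5$, let $[z]$ be the integer nearest to $z$. Choose a smooth $\zeta:\TT\to[-1,1]$ equal to $c_i$ for $|x-i/\ell|\le1/(4\ell)$. Choose a smooth $\beta:\TT\to[0,1]$ equal to $1$ for $|x|\le1/(4\ell)$ and to $0$ for $|x|\ge1/(2\ell)$. The map
$$h(x,z)=\big(\ell x,\ \zeta(x)+\beta(x)[z]+z/C_0\big)$$
is a local diffeomorphism near $X$, and it sends $X$ into its interior.

Fix a function $\omega:\TT\to[-1/2,1/2]$, independent of $\ell$, which is smooth off $0$ and supported in $|x|\le1/10$. We take it equal to $1/2$ just to the left of $0$, and to $-1/2$ at and just to the right of $0$. Put
$$u(x,z)=[z]\,\omega(x),\qquad\tau=s+u\circ h-u .$$
At $x=i/\ell\ne0$, the jump $c_i$ of $s$ cancels the jump $-c_i$ of $u\circ h$. At $x=0$, the jumps of $u\circ h$ and $u$ are equal. So $\tau$ is smooth, and $|\tau|\le2$. Define
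$$g(x,z,y)=\big(h(x,z),\ \Phi^{\tau(x,z)}(G(y))\big)$$
on $V=X\times Y$. This set lies in a thickened torus, which we embed in $\RR^3$. Let $f$ be given by Lemma \ref{lift}, with $\overline U=V\times\BB$.

The matrix $Dg$ is triangular, with diagonal entries $\ell$, $1/C_0$ and $(\Phi^\tau\circ G)'$. These are uniformly separated. So the attractor $\Lambda$ has a splitting $E^u\oplus_\succ E^c\oplus_\succ E^s$ in which $E^c$ projects to the $y$-direction and $E^u$ is a line transverse to $\{x={\rm const}\}$.

We use the coordinate $v=\Phi^{-u(x,z)}(y)$. Its value at the image point is
\begin{equation}\label{v}
v'=\Phi^{s-u}\circ G\circ\Phi^{u}(v).\qquad\text{In particular, }v'=2^{s(x)}v\ \text{ if }|y|\le0.6 .
\end{equation}
The condition $|y|\le0.6$ holds whenever $|v|\le0.4$.

For $x$ uniform in $\TT$, the sums $S_t=\sum_{i<t}s(\ell^ix)$ form a random walk with independent steps in $\{-1,0,1\}$ and drift $-1/\ell$. It reaches the height $n\ge1$ with probability $(k/(k+1))^n$.

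\smallskip
\noindent\textbf{Step 3. Every SRB measure on $\Lambda$ is carried by $\{y=0\}$.}
Call \emph{plaque} a piece of strong unstable leaf which is a graph over $0<x<1$. By \eqref{v}, slopes along plaques satisfy $|dv'/dx'|\le C(1+|dv/dx|)/\ell$, with $C$ independent of $\ell$. These slopes are bounded on $\Lambda$, so they are $O(1/\ell)$. For $\ell$ large, $v$ therefore varies by less than $0.65-a$ on each plaque.

Let $\rho$ be an ergodic SRB measure. Its support is saturated by typical unstable manifolds \cite[\S6]{LY}. It is also a Gibbs $u$-state \cite[\S3]{CMY}, so its conditional measures on plaques are equivalent to ${\rm d}x$ \cite[\S11.2]{BDV}.

We claim that $\rho(|y|<a)>0$. Otherwise the $y$-direction is uniformly expanded on $\supp\rho$, and $E^c$ is tangent to the unstable manifolds. The projection of $\supp\rho$ to $V$ then contains an arc of a fiber $Y$. The iterates of this arc grow until they cover a fiber, which is a contradiction.

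Consider a point with $|y|<a$. If $u=0$, then $|v|<a$. If $u\ne0$, then $s=-1$ and $|v'|\le0.7/\sqrt2<a$. Hence the plaques on which $|v|<0.65$ have positive measure. Their points with $1/8<x<1/6$ satisfy $|v'|\le0.35$. Hence the plaques on which $|v|\le0.4$ have positive measure.

On each of these plaques, a set of $x$ of positive measure has $S_t\le0$ for all $t$ and $S_t\to-\infty$. By \eqref{v}, the corresponding orbits converge to the invariant set $\{y=0\}$. By ergodicity, $\rho(y=0)=1$.

\smallskip
\noindent\textbf{Step 4. Rare kicks.}
Fix a large $n$. Put $\delta=2^{-n-2}$ and $p=(k/(k+1))^n$. Since $k\ge4$, we have $\delta^{1/3}/p\to0$ as $n\to\infty$.

Let $\psi:Y\to[0,1]$ be smooth, equal to $1$ on $[-2,2]$ and supported in $[-5,5]$. Let $\chi_n:\TT\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ for $|x|\ge\delta^{1/3}$, with $C^2$ norm $O(\delta^{-2/3})$. The \emph{kick} $K_n$ changes only the coordinate $y$, by
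$$y\longmapsto y+\delta\,2^{u(x,z)}\chi_n(x)\psi(y).$$
It is smooth and $O(\delta^{1/3})$-close to the identity in $C^2$. We extend it to $S^6$ with a fixed cutoff. Where $|x|\ge\delta^{1/3}$ and $|y|\le1$, it acts by $v\mapsto v+\delta$.

Consider the chain which at each step independently applies $K_n\circ f$ with probability $\kappa$, and $f$ otherwise. Start at any random point of $\overline U$ whose coordinate $x_0$ is uniform. Let $t_1<t_2<\cdots$ be the kick times and $t_0=0$. Call the $i$-th kick \emph{successful} if $S_t-S_{t_i}=n$ for some $t>t_i$. Let $I$ be the index of the first successful kick, and let $T>t_I$ be the first time with $S_T-S_{t_I}=n$. Put $L=1/(\kappa p)$. Fix an integer $A\geq1$, independent of $n$, with $(k/(k+1))^A<0.001$. Consider the following events.
\begin{itemize}
\item[(a)] $L\le T\le2L$, and $s(x_T)=s(x_{T+1})=s(x_{T+2})=1$.
\item[(b)] There is no kick in $(t_I,T+2]$; $S_{t_{i+1}}-S_{t_i}\le-n-10$ for $0\le i<I$; $S_t\le-L/(2\ell)$ for all $t\ge L$; and $(n+2)I\le L/(20\ell)$.
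\item[(c)] $|x_{t_i}|\ge\delta^{1/3}$ at every kick time $t_i\le2L$.
\item[(d)] $S_t\le A$ for all $t$.
\end{itemize}

Let $\kappa\to0$ with $n$ fixed. The times $\kappa t_i$ converge in law to a Poisson process. The success of a kick, together with the three steps following the success, is determined up to arbitrarily small probability by a bounded number of steps of the walk. So these outcomes become independent of each other and of the kick times. It follows that $I$ and $T-t_I$ are tight, and that $T/L$ becomes exponential with mean one. The probability of (a) thus tends to $(e^{-1}-e^{-2})(k/\ell)^3>0.008$. By tightness and the law of large numbers, the probability of (b) tends to one.

Event (c) fails with probability at most $2L\kappa\cdot2\delta^{1/3}=4\delta^{1/3}/p<0.001$. Event (d) fails with probability less than $0.001$. We fix $\kappa=\kappa_n$ so small that (a)--(d) hold together with probability at least $0.005$.

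Assume (a)--(d) and $|y_0|\le2^{-A-3}$. We claim that
$$v_t=2^{S_t}v_0+\sum_{i\ge1,\ t_i\le t}\delta\,2^{S_t-S_{t_i}}\qquad(0\le t\le T+2).$$
Up to time $T$, every term has absolute value at most $1/4$, and by (b) each term is at most $2^{-10}$ times the next one. So the sum is at most $0.26$ in absolute value, and the formula follows by induction from \eqref{v} and (c). At the times $T$, $T+1$, $T+2$ we have $u=0$ by (a), so the formula persists for two more steps. Therefore
$$y_{T+2}=1+\sum_{1\le i<I}2^{-d_i}+2^{S_{T+2}}v_0,\qquad d_i=S_{t_i}-S_{t_I}.$$
The integers $d_i$ are at least $10$, and any two differ by at least $10$.

The flow and the kicks act trivially on $[8,12]$. So the formulas for $G$ give, by induction on $j$,
$$y_{T+2+j}=10+\sum_{i:\ d_i\ge j}2^{j-d_i}+2^{j+S_{T+2}}v_0\qquad\Big(1\le j\le\frac L{4\ell}\Big).$$
The last term is at most $2^{-L/(4\ell)}\le2^{-n}$ in absolute value. Thus $|y_{T+2+j}-10|\le2^{1-n}$ unless some $d_i$ lies in $[j,j+n]$. This excludes at most $(n+1)I$ values of $j$, and leaves at least $L/(5\ell)$. Hence $|y_t-10|\le2^{1-n}$ for at least a fraction $1/(20\ell)$ of the times $0\le t\le3L$.

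\smallskip
\noindent\textbf{Step 5. The perturbation.}
Take finitely many smooth vector fields spanning $TS^6$, six of which are the coordinate fields on $\overline U$, while the others vanish on $\overline U$. Let $\nu_n$ be the law of the random map of Step 4 followed by the flows of these fields, for independent times uniform in $[-\sigma_n,\sigma_n]$. We choose $\sigma_n\le2^{-n}$ so small that this extra noise changes $y_t$ by less than $2^{-n}$ for $t\le3L$, for every initial point in $\overline U$ and every sequence of kicks. This is a regular perturbation, and it converges to $f$ in $C^2$.

Let $\mu=\lim\mu_n$ be a zero noise limit on $\Lambda$. The restriction of $\mu_n$ to $\overline U$ is stationary, so we may assume $\mu_n(\overline U)=1$. The $x$-marginal of $\mu_n$ is absolutely continuous, and it is stationary for $x\mapsto\ell x$ followed by a random translation. Its Fourier coefficients $b_j$ thus satisfy $|b_j|\le|b_{\ell j}|$ and tend to zero. So this marginal is uniform, and Step 4 applies. By stationarity,
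$$\mu_n\big(|y-10|\le2^{2-n}\big)\ge\frac1{20\ell}\Big(0.005-\mu_n\big(|y|>2^{-A-3}\big)\Big).$$
If $\mu$ were SRB, Step 3 would give $\mu(y=0)=1$. Then the left side would tend to zero and the right side to a positive number. Hence $\mu$ is not SRB. \qed

\begin{Remark}
In \cite{Mi} the supports of the $\nu_n$ are also required to be compact, connected and nested. This can be arranged here. Consider the maps obtained with flow times in $[-2^{-n},2^{-n}]$ and with a kick on one of the segments from the identity to $K_j$, $j\ge n$. Choose the flow times uniformly and, independently, the kick from a law of full support. Mixing this law into $\nu_n$ with weight $o(1/L)$ does not affect the argument.
\end{Remark}

\appendix
\section{Proof of Lemma \ref{lift}}\label{app}

The inclusion $f(V\times\BB)\subset{\rm int}(V\times\BB)$ is clear for small $\theta$. Extend $g$ from a neighborhood of $V$ to a smooth map of $\RR^d$. Then $H(v,w)=(g(v)+\theta w,v)$ is a diffeomorphism of $\RR^{2d}$. With $v'=v-\theta Dg(v)^{-1}w$, we have
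$$H^{-1}\circ f(v,w)=\big(v',\ \theta^{-1}(g(v)-g(v'))\big).$$
As $\theta\to0$, this map tends to the identity in $C^1$ on a fixed neighborhood of $V\times\BB$. Using a cutoff, we extend it from a smaller neighborhood to a diffeomorphism of $\RR^{2d}$. So $f$ extends to a diffeomorphism of $\RR^{2d}$. Its restriction to a large closed ball extends to $S^{2d}$ by the disk theorem \cite{Pal}.

The map $f$ is an injective skew product over $g$ which contracts the fibers. Hence its attractor is the inverse limit of $g$. The bundle $F$ is invariant, with $\|Df|_F\|=O(\theta)$. The action of $Df$ on the quotient by $F$ is $Dg$, and $\m(Dg)$ is bounded below independently of $\theta$. For small $\theta$, the graph transform on complements of $F$ over the attractor is therefore a contraction. Its fixed point is the bundle $E$. \qed

\end{document}
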